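\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{R_{an}}
\newcommand{\Ris}{R_{iso}}
\newenvironment{stat}[1]{{\bf #1.\ }\em}{\par}

\begin{document}
\setcounter{section}{-1}

\title[Reflection root systems without a form]
{Generalized reflection root systems without a bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik and Shaviv showed that the presence of an isotropic root forces an
irreducible generalized reflection root system to be finite or affine. Their
axioms include a symmetric bilinear form, integrality and finite dimension.
We remove these three assumptions and keep only roots, coroots and
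reflections. An irreducible system with an isotropic root is then
automatically integral, and it is locally finite modulo the common kernel of
the non-isotropic coroots. It comes from a symmetric bilinear form unless it
belongs to one of two explicit families; the first of them contains the real
roots of $\mathfrak q(n)^{(2)}$.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with sets of vectors which are stable under even and odd
reflections. The finite sets of this kind are the generalized root systems of
V.~Serganova~\cite{S}. M.~Gorelik and A.~Shaviv~\cite{GS} allowed infinite
sets and called them GRRSs (generalized reflection root systems). By their
main theorem (\cite{GS}, Thm.~2.1, Cor.~2.1.1), if an irreducible GRRS has an
isotropic root, then it is finite modulo the kernel of the bilinear form. The
proof relies on the symmetry of the form and on the axiom
$2(\alpha,\beta)/(\alpha,\alpha)\in\Z$.

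We assume neither of these. Our object, a GRRD (generalized reflection root
datum), is a spanning set $R$ of a vector space $V$ of any dimension, with a
coroot $h_\alpha\in V^*$ for each $\alpha\in R$, see~\S\,\ref{def}. Without
isotropic roots this class is far wider than that of GRRSs: it contains the
root systems of all Coxeter groups and the real roots of all Kac--Moody
algebras. We prove that an irreducible GRRD with an isotropic root has the
following properties (Theorem~\ref{main}). Its Cartan numbers are integers of
absolute value at most $4$. Its image modulo the common kernel of the
non-isotropic coroots is locally finite, hence finite if $\dim V<\infty$.
Finally, either the coroots come from a symmetric bilinear form, or $R$ is
one of the data $Q(I,L,\chi)$, $S(L,d)$ of \S\S\,\ref{exQ}, \ref{exS}. We
classify the data in these two families up to isomorphism.

The theorem contains the finiteness theorem of~\cite{GS}. It gives more even
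when a form is present: for irreducible systems with an isotropic root, the
integrality axiom of~\cite{S} and~\cite{GS} follows from the remaining axioms.
In particular, a non-crystallographic root system is never a part of such a
system.

M.~Yousofzadeh~\cite{Y1}, \cite{Y2} classified the locally finite root
supersystems and studied their extensions by abelian groups. She allows
infinite rank, but assumes a symmetric form, integrality and a root string
property. The reflection systems of O.~Loos and E.~Neher~\cite{LN2} need no
form, but they have no odd reflections. For the finer classification of the
symmetrizable systems we refer to \cite{S}, \cite{GS}, \cite{Y1}, \cite{Y2};
we add nothing to it.

The closest result in the non-symmetrizable setting is due to
C.~Hoyt~\cite{H}: the indecomposable non-symmetrizable regular Kac--Moody
superalgebras with an isotropic simple root are $\mathfrak q(n)^{(2)}$,
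$S(1,2,a)$ and $Q^{\pm}(m,n,t)$. Our rule for the coroot of a reflected root
is taken from this theory, see~\cite{H}, \cite{GHS}. There the rule is applied
to simple roots, and integrality is assumed. A GRRD has no simple roots, and
the rule is applied to all pairs of roots, as in~\cite{GS}. Neither
classification contains the other: of Hoyt's three families only
$\mathfrak q(n)^{(2)}$ appears in ours, and $S(L,d)$ does not appear in hers.

Section~\ref{sdef} contains the definitions and the two exceptional families.

In Section~\ref{smain} we state the theorem and discuss its hypotheses.

In Section~\ref{spairs} we determine the relative position of two roots.

In Section~\ref{squot} we deduce the local finiteness.

In Sections~\ref{sS} and~\ref{sQ} we recognize $S(L,d)$ and $Q(I,L,\chi)$.

In Section~\ref{ssym} we construct a bilinear form in the remaining case and
finish the proof.

\section{Definitions and examples}\label{sdef}

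\subsection{Notation}
We fix a field $\F$ of characteristic zero and an $\F$-vector space $V$,
possibly of infinite dimension. For $f,g\in V^*$ we write $f\sim g$ if
$f\in\F^*g$. A subset of a vector space is {\em locally finite} if it meets
every finite-dimensional subspace in a finite set.

Let $R\subset V\setminus\{0\}$ be a non-empty spanning set, whose elements we
call {\em roots}. Suppose that each root $\alpha$ is equipped with a non-zero
{\em coroot} $h_\alpha\in V^*$, given up to a non-zero scalar. A root $\alpha$
is {\em isotropic} if $h_\alpha(\alpha)=0$. We denote the sets of isotropic
and non-isotropic roots by $\Ris$ and $\Ran$. For $\alpha\in\Ran$ we always
normalize $h_\alpha(\alpha)=2$, and we put
$r_\alpha v:=v-h_\alpha(v)\alpha$.

\subsection{}\label{def}
{\bf Definition.} The set $R$ with its coroots is a {\em generalized
reflection root datum (GRRD)} if

(D1) $R=-R$ and $h_{-\alpha}\sim h_\alpha$ for all $\alpha\in R$;

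(D2) for $\alpha\in\Ran$ and $\beta\in R$ one has $r_\alpha\beta\in R$ and
$$h_{r_\alpha\beta}\sim h_\beta\circ r_\alpha=h_\beta-h_\beta(\alpha)h_\alpha;$$

(D3) for $\alpha\in\Ris$ and $\beta\in R$ with $h_\alpha(\beta)\ne0$ there is
exactly one sign $s=\pm1$ such that $\beta+s\alpha\in R$, and for this sign
\begin{equation}\label{odd}
h_{\beta+s\alpha}\sim h_\alpha(\beta)h_\beta+s\,h_\beta(\alpha)h_\alpha .
\end{equation}

\subsubsection{The weak version}
Theorem 2.1 of~\cite{GS} permits both $\beta\pm\alpha$ to be roots. To cover
this situation, we call $R$ a {\em WGRRD} if it satisfies (D1), (D2) and

(WD3) for $\alpha\in\Ris$ and $\beta\in R$ with $h_\alpha(\beta)\ne0$ there is
at least one sign $s$ with $\beta+s\alpha\in R$, and \eqref{odd} holds for
each such sign; in addition $h_\beta(\alpha)\ne0$, and $h_\beta(\alpha)\in\Z$
if $\beta\in\Ran$.

The last two conditions are not imposed on a GRRD. For an irreducible GRRD
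they will be proved in Section~\ref{spairs}.

\subsection{Further definitions}
Let $R$ be a GRRD or a WGRRD.

\subsubsection{}
We call $R$ {\em irreducible} if there is no partition $R=R_1\sqcup R_2$ into
non-empty sets with $h_\alpha(\beta)=0$ for all $\alpha\in R_1$,
$\beta\in R_2$. We call $R$ {\em symmetrizable} if $V$ has a symmetric
bilinear form with $h_\alpha\sim(\alpha,-)$ for all $\alpha\in R$. In this
case irreducibility has its usual meaning, and $cl(R)$ stands for the image of
$R$ in $V/\Ker(-,-)$. An {\em isomorphism} of data is a linear isomorphism
which identifies the roots and, up to scalars, their coroots. We set
$$K:=\bigcap_{\gamma\in\Ran}\Ker h_\gamma$$
and denote the projection $V\to V/K$ by $v\mapsto\ol v$.

\subsubsection{}
Two roots $\alpha,\beta$ are {\em linked} if $h_\alpha(\beta)\neq0$ and
$h_\beta(\alpha)\ne0$. Each set of roots is regarded as a graph in which linked
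roots are joined. Two isotropic roots with proportional coroots are
{\em twins}. A {\em skew pair} is a pair $(\alpha,\beta)\in\Ran\times\Ris$ with
$h_\alpha(\beta)\ne0=h_\beta(\alpha)$.

\subsubsection{Remarks}\label{rem}
For $X\subset\Ran$ let $W(X)$ be the group generated by the $r_\gamma$,
$\gamma\in X$. It fixes $K$ pointwise. By (D2),
$h_{w\beta}\sim h_\beta\circ w^{-1}$ for $w\in W(X)$, so $W(X)$ preserves
isotropy, linkage and skew pairs.

Let $f\sim h_\alpha$ and $g\sim h_\beta$ satisfy $f(\beta)=g(\alpha)\ne0$. Then
a root $\beta+c\alpha$ provided by (D2), (D3) or (WD3) has $c\neq 0$, and its
coroot is proportional to $g+cf$.

If $\beta,\beta'\in\Ris$ are linked and $\beta+\beta'\in R$, then
\eqref{odd} shows that $\beta+\beta'\in\Ran$ and
\begin{equation}\label{sum}
h_{\beta+\beta'}=\frac{h_\beta}{h_\beta(\beta')}+\frac{h_{\beta'}}{h_{\beta'}(\beta)} .
\end{equation}

If $\gamma,\gamma'\in\Ran$ have the same coroot $h$, then
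\begin{equation}\label{transl}
r_{\gamma'}r_\gamma v=v+h(v)(\gamma'-\gamma).
\end{equation}

\subsection{Examples}

\subsubsection{GRRSs}\label{exGRRS}
Let $V$ carry a symmetric bilinear form, let $R=-R$ be a spanning set disjoint
from $\Ker(-,-)$, and take $h_\alpha\sim(\alpha,-)$. The conditions on coroots
then hold automatically. Hence $R$ is a GRRD if and only if it is stable under
the reflections in its non-isotropic elements and contains exactly one of
$\beta\pm\alpha$ whenever $\alpha,\beta\in R$ and
$(\alpha,\alpha)=0\ne(\alpha,\beta)$.

By~\cite{GS}, \S\,1.2, a GRRS is such a set in a finite-dimensional complex
space, for which in addition $\Z R\otimes\C\to V$ is bijective and
$h_\gamma(R)\subset\Z$ for all $\gamma\in\Ran$. The sets considered
in~\cite{GS}, Thm.~2.1 are symmetrizable WGRRDs.

\subsubsection{The data $Q(I,L,\chi)$}\label{exQ}
Let $I$ be a set with $|I|\ge3$, let $\eps_i$ ($i\in I$) be linearly
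independent vectors, and put $A_I:=\{\eps_i-\eps_j\}_{i\ne j}$. Let $L$ be an
additive subgroup of another vector space and $\chi:L\to\{\pm1\}$ a
non-trivial homomorphism. On $V:=\F A_I\oplus\F L$ denote by $x_i$ the
coefficient of $\eps_i$. We set
$$Q(I,L,\chi):=A_I+L,\qquad
h_{\eps_i-\eps_j+\lambda}:=x_i-\chi(\lambda)x_j .$$
A root is isotropic if and only if $\chi(\lambda)=-1$. Axiom (D1) is clear. The
reflection in a non-isotropic root interchanges two indices and changes
$\lambda$ by an element of $\Ker\chi$, which gives (D2).

For (D3), take an isotropic $\alpha=\eps_i-\eps_j+\lambda$. Then
$h_\alpha(\beta)\ne0$ if and only if $\beta$ involves exactly one of $i,j$.
After changing the signs of $\alpha,\beta$ we may assume that
$\beta=\eps_j-\eps_l+\mu$. Then $\beta+\alpha$ is a root, $\beta-\alpha$ is
not, and the right-hand side of \eqref{odd} is
$$(x_j-\chi(\mu)x_l)-(x_i+x_j)=-(x_i-\chi(\lambda+\mu)x_l).$$
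Thus $Q(I,L,\chi)$ is a GRRD. For $|I|=n$ and $L=\Z\delta$ it is the set of
real roots of $\mathfrak q(n)^{(2)}$.

\subsubsection{The data $S(L,d)$}\label{exS}
Let $L$ be an additive subgroup of a vector space and $d$ a non-zero linear
function on $\F L$. On $V:=\F\eps\oplus\F L$ let $x$ be the coefficient of
$\eps$, and extend $d$ by $d(\eps)=0$. We set
$$S(L,d):=\pm(\eps+L)\cup\pm(2\eps+L),\qquad
h_{\pm(\eps+\lambda)}:=d-d(\lambda)x,\quad h_{\pm(2\eps+\lambda)}:=\pm x .$$
The roots $\pm(\eps+\lambda)$ are isotropic. The reflection $r=r_{2\eps+\mu}$
preserves $\pm(2\eps+L)$, and $x\circ r=-x$. It sends $\eps+\lambda$ to
$-(\eps+\mu-\lambda)$, and $h_{\eps+\lambda}\circ r=d-d(\mu-\lambda)x$. This
gives (D2).

For (D3), take $\alpha=\eps+\lambda$. If $\beta=\eps+\mu$, then only $s=1$
gives a root, and the right-hand side of \eqref{odd} is $-d(\mu-\lambda)^2x$.
If $\beta=2\eps+\mu$, then only $s=-1$ gives a root, and the right-hand side is
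$-(d-d(\mu-\lambda)x)$. Thus $S(L,d)$ is a GRRD.

\subsubsection{Isomorphisms}\label{isom}
In both families the graph $R$ is connected, so $R$ is irreducible. Both
contain skew pairs, namely $(\eps_i-\eps_j,\eps_i-\eps_j+\lambda)$ with
$\chi(\lambda)=-1$, and $(2\eps,\eps)$. Hence they are not symmetrizable.

One has $K=\F L$, and $\ol R$ is $A_I$ in the first family and $BC_1$ in the
second. Moreover, $L=(R-R)\cap K$ in both families,
$\Ker\chi=(\Ran-\Ran)\cap K$ in the first, and in the second $d$ is
proportional to the restriction to $K$ of any isotropic coroot. Therefore the
two families are disjoint. Two data $Q(I,L,\chi)$ are isomorphic exactly when
they have the same $|I|$ and linearly isomorphic pairs $(L,\chi)$. Two data
$S(L,d)$ are isomorphic exactly when they have linearly isomorphic pairs
$(L,\F^*d)$.

\section{The main theorem}\label{smain}

\subsection{}\label{main}
\begin{stat}{Theorem}
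Let $R$ be an irreducible GRRD or WGRRD with $\Ris\ne\emptyset$.

(i) One has $h_\gamma(\alpha)\in\{0,\pm1,\pm2,\pm3,\pm4\}$ for all
$\gamma\in\Ran$, $\alpha\in R$, and $\ol R$ is locally finite.

(ii) Exactly one of the following holds:

\quad (a) $R$ is symmetrizable, and $cl(R)$ is locally finite;

\quad (b) $R\cong Q(I,L,\chi)$ for some $I,L,\chi$;

\quad (c) $R\cong S(L,d)$ for some $L,d$.
\end{stat}

The proof occupies Sections~\ref{spairs}--\ref{ssym}. By \S\,\ref{exGRRS},
Theorem 2.1(i) and Corollary 2.1.1(ii) of~\cite{GS} are special cases.

\subsubsection{}
\begin{stat}{Corollary}
Let $R$ be an irreducible GRRD with $\Ris\ne\emptyset$.

(i) $R$ is symmetrizable if and only if it has no skew pairs.

(ii) Let $\F=\C$ and $\dim V<\infty$, and let the group $\Z R$ be generated
by a basis of $V$. If $R$ is symmetrizable, then it is a finite or affine
GRRS. The isomorphism classes of non-symmetrizable $R$ with $\dim K=k$ exist
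only for $k\ge1$ and are the following: one class with $\ol R=A_n$ for each
$n\ge2$, and the classes with $\ol R=BC_1$, which are parametrized by
$\mathbb P^{k-1}(\C)/GL_k(\Z)$.
\end{stat}

\begin{proof}
Combine the theorem with \S\S\,\ref{exGRRS}, \ref{isom}. In (ii) the group
$L=\Z R\cap K$ is generated by a basis of $K$, and $GL_k(\Z)$ acts
transitively on the non-trivial homomorphisms $\Z^k\to\{\pm1\}$.
\end{proof}

\subsubsection{Remarks}
The following examples explain the hypotheses.

(1) One cannot give up both the uniqueness in (D3) and the integrality in
(WD3). The set $\Q^2\setminus\{0\}$ with the quadratic form $x_1x_2$ satisfies
all the other conditions, has $K=0$, and is infinite.

(2) Formula \eqref{odd} is needed. All the other axioms of an irreducible GRRD
hold for $\{(a,b)\in\Z^2:\ 3\nmid a\}$ with $h_\alpha=\det(\alpha,-)$, which is
of none of the types (a)--(c).

(3) It is not enough to exclude the partitions for which both
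$h_\alpha(\beta)$ and $h_\beta(\alpha)$ vanish. In $\F^3$ take the roots
$\pm2\eps_1$, $\pm2\eps_2$ and $c\eps_3$ ($c\in\F^*$), with coroots
proportional to $x_1$, $x_2$ and $x_3$. Add the eight roots
$s_1\eps_1+s_2\eps_2+s_3\eps_3$ ($s_i=\pm1$) with coroots $s_1x_1-s_2x_2$. This
GRRD has no such partition, and both assertions of Theorem~\ref{main}(i) fail
for it.

\section{Pairs of roots}\label{spairs}
Here $R$ is a GRRD or a WGRRD. We use (D1) freely to change the signs of
roots.

\subsection{}\label{zero}
\begin{stat}{Lemma}
If $\gamma\in\Ran$, $\alpha\in R$ and $h_\gamma(\alpha)=0$, then
$h_\alpha(\gamma)=0$.
\end{stat}

\begin{proof}
Let $\alpha\in\Ran$. Since $r_\gamma\alpha=\alpha$, one has
$h_\alpha\sim h_\alpha-h_\alpha(\gamma)h_\gamma$. Both sides take the value $2$
at $\alpha$, so they are equal and $h_\alpha(\gamma)=0$.

Let $\alpha\in\Ris$. For a WGRRD the claim is a part of (WD3). For a GRRD note
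that $-r_\gamma$ interchanges $\gamma+\alpha$ and $\gamma-\alpha$. So both or
neither of them are roots, and (D3) gives $h_\alpha(\gamma)=0$.
\end{proof}

\subsection{}\label{two}
The next lemma is well known when integrality is assumed, see \cite{S},
\cite{H} and \cite{GS}, Cor.~2.2.3. The point is that (D3) can replace this
assumption.

\begin{stat}{Lemma}
Let $\beta\in\Ris$, $\gamma\in\Ran$ and $h_\beta(\gamma)\ne0$.

(i) One has $h_\gamma(\beta)\in\{\pm1,\pm2\}$, and the isotropic root
$r_\gamma\beta$ is linked to $\beta$.

(ii) If $h_\gamma(\beta)=2$, then $\gamma':=\beta-\gamma\in\Ran$ and
$h_{\gamma'}=h_\gamma-2h_\beta/h_\beta(\gamma)$. In particular,
$h_{\gamma'}(\gamma)=0$, $h_{\gamma'}(\beta)=2$ and
$r_{\gamma'}\beta=-r_\gamma\beta=\gamma-\gamma'$.
\end{stat}

\begin{proof}
By Lemma~\ref{zero}, $k:=h_\gamma(\beta)\ne0$. Hence
$h_\beta(r_\gamma\beta)=-kh_\beta(\gamma)\ne0$, and by (D2) $r_\gamma\beta$ is
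linked to $\beta$.

Choose the sign of $\beta$ so that $\nu:=\gamma-\beta\in R$. It suffices to
show that $k\in\{1,2\}$ and to compute $h_\nu$ for $k=2$. Assume $k\ne1$ and
normalize $h_\beta(\gamma)=k$. By \eqref{odd}, $\nu$ is non-isotropic and
$h_\nu=(h_\gamma-h_\beta)/(1-k)$. For $k=2$ this is the required formula.
Furthermore,
$$h_\nu(\beta)=\frac{k}{1-k},\qquad r_\nu\beta=\frac{r_\gamma\beta}{1-k},\qquad
r_\nu r_\gamma\beta=(1-k)\beta .$$
In a WGRRD both $k$ and $k/(1-k)$ are non-zero integers, so $k=2$.

Let $R$ be a GRRD. On the plane $P:=\F\beta+\F\gamma$ define a linear map
$\phi:P\to V^*$ by $\phi(\beta)=h_\beta$, $\phi(\gamma)=h_\gamma$. The form
$(u,v):=\phi(u)(v)$ on $P$ is symmetric. By \S\,\ref{rem}, the set
$$R_P:=\{\mu\in R\cap P:\ h_\mu\sim\phi(\mu)\}$$
is stable under the operations in (D1)--(D3). Put $e:=\beta$ and
$f:=\pm r_\gamma\beta$, with the sign chosen so that $e+f\in R_P$. Let
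$$T:=\{t\in\F:\ te\in R_P\},\qquad A:=\{a\in\F^*:\ ae+f\in R_P\}.$$
Then $1-k\in T$ and $1\in A$. For $a\in A$ one has $r_{ae+f}f=-ae$, so
$A\subset T$. Axiom (D3) for the roots $te$ and $f$ now gives
$T=A\sqcup(-A)$. The same axiom for $be$ and $ae+f$ gives
\begin{equation}\label{ab}
\text{for }a,b\in A\text{ exactly one of }a+b,\ a-b\text{ lies in }A\cup\{0\}.
\end{equation}

Suppose that $a\ne b$ lie in $A$; note that $a+b\ne0$. If $a+b\notin A$, then
\eqref{ab} puts both $a-b$ and $b-a$ in $A$, which is impossible. Hence any
two distinct elements of $A$ have their sum in $A$ and, by \eqref{ab}, their
difference outside $A$. Applying this to $a+b$ and $b$, we get $a\notin A$, a
contradiction. Thus $A=\{1\}$ and $T=\{\pm1\}$, whence $k=2$.
\end{proof}

\subsection{}\label{twin}
\begin{stat}{Lemma}
If $\beta,\beta_1$ are twins and a root $\mu$ is linked to $\beta$, then
$h_\mu(\beta_1)=\pm h_\mu(\beta)$.
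\end{stat}

\begin{proof}
Put $t:=h_\mu(\beta_1)/h_\mu(\beta)$. First let $\mu\in\Ris$; we may assume
that $\gamma:=\beta+\mu\in R$. By \eqref{sum}, $h_\gamma(\beta_1)=t$. Since
$h_{\beta_1}(\gamma)\ne0$, Lemma~\ref{two} gives $t\in\{\pm1,\pm2\}$. In
particular $\mu$ is linked to $\beta_1$, and by symmetry
$t^{-1}\in\{\pm1,\pm2\}$. So $t=\pm1$.

If $\mu\in\Ran$, replace it by the isotropic root $r_\mu\beta$. This root is
linked to $\beta$, and its coroot $h_\beta-h_\beta(\mu)h_\mu$ yields the same
ratio $t$.
\end{proof}

\subsection{}\label{sing}
\begin{stat}{Lemma}
Let $R$ be a GRRD. If $\alpha,\beta\in\Ris$ and
$h_\alpha(\beta)\ne0=h_\beta(\alpha)$, then $\beta$ is not linked to any root.
\end{stat}

\begin{proof}
We may assume that $\beta_1:=\beta+\alpha\in R$. By \eqref{odd}, $\beta_1$ is
a twin of $\beta$. Suppose that $\beta$ is linked to some root. By
Lemma~\ref{two} it is linked to an isotropic root $\beta'$, and we may assume
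that $\gamma:=\beta+\beta'\in R$. Normalize
$h_\beta(\beta')=h_{\beta'}(\beta)=h_\alpha(\beta)=1$. Then
$h_\gamma=h_\beta+h_{\beta'}$, and by Lemma~\ref{twin} the number
$h_\gamma(\alpha)=h_{\beta'}(\alpha)$ equals $0$ or $-2$.

Suppose it equals $0$. By Lemma~\ref{zero}, $h_\alpha(\gamma)=0$, that is,
$h_\alpha(\beta')=-1$. Choose $s$ with $\gamma_1:=\beta_1+s\beta'\in R$. By
\eqref{sum}, $\gamma_1\in\Ran$ and $h_{\gamma_1}=sh_\beta+h_{\beta'}$ vanishes
at $\alpha$. Hence $0=h_\alpha(\gamma_1)=1-s$. Thus $\gamma_1=\gamma+\alpha$
and $h_{\gamma_1}=h_\gamma$. By \eqref{transl},
$\beta-\alpha=r_\gamma r_{\gamma_1}\beta\in R$, contrary to (D3).

Suppose it equals $-2$, and put $u:=h_\alpha(\gamma)$. The root
$\alpha':=r_\gamma\alpha=\alpha+2\gamma$ satisfies $h_\beta(\alpha')=2$. Its
coroot $h_\alpha-uh_\gamma$ takes the values $1-u$ and $1+u$ at $\beta$ and
$\beta_1$. So $\alpha'$ is linked to one of these twins, and Lemma~\ref{twin}
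gives $u=0$. Therefore $\alpha'$ is a twin of $\alpha$, and
$h_\alpha(\beta')=-1$. Now $\beta'$ is linked to $\alpha$, while
$h_{\beta'}(\alpha')=0$. This contradicts Lemma~\ref{twin}.
\end{proof}

\subsection{}\label{link}
{\em For the rest of the paper $R$ is irreducible and $\Ris\ne\emptyset$.}

\begin{stat}{Proposition}
(i) If $\beta\in\Ris$, $\mu\in R$ and $h_\beta(\mu)\ne0$, then $\beta$ and
$\mu$ are linked.

(ii) The graph $\Ris$ is connected, and every root is linked to an isotropic
root.
\end{stat}

\begin{proof}
(i) For a WGRRD this is a part of (WD3). Let $R$ be a GRRD, and let $N$ be the
set of isotropic roots which are not linked to any root. By
Lemmas~\ref{zero} and~\ref{sing}, it suffices to prove that $N=\emptyset$.

For $\beta\in N$ let $U_\beta\subset\Ker h_\beta$ be the span of the twins of
$\beta$, including $\beta$ itself. By Lemma~\ref{twin} these twins lie in $N$.
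Let $\mu$ be a root with $h_\beta(\mu)\ne0$. Then $h_\mu(\beta_1)=0$ for every
twin $\beta_1$ of $\beta$, and $\mu\in N$ by Lemmas~\ref{zero}
and~\ref{sing}. By \eqref{odd}, one of $\mu\pm\beta_1$ is a twin of $\mu$, so
$\beta_1\in U_\mu$. Since $\mu\notin U_\beta$, we get
$U_\beta\subsetneq U_\mu$.

It follows that for $\beta\in N$ the set
$R_1:=\{\mu\in N:\ U_\beta\subsetneq U_\mu\}$ is non-empty and does not contain
$\beta$, and that the coroots of its elements vanish on $R\setminus R_1$. This
contradicts irreducibility. Hence $N=\emptyset$.

(ii) Let $C$ be a connected component of $\Ris$, and let $H\subset V^*$ be the
span of its coroots. Let $R_1\neq\emptyset$ be the set of roots not annihilated
by $H$. By (i), each $\mu\in R_1$ is linked to some $\beta\in C$. If
$\mu\in\Ris$, then $\mu\in C$. If $\mu\in\Ran$, then $r_\mu\beta\in C$ by
Lemma~\ref{two}, so $h_\beta-h_\beta(\mu)h_\mu\in H$. In both cases
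$h_\mu\in H$, so $h_\mu$ vanishes on $R\setminus R_1$. Hence $R_1=R$, and
both claims follow.
\end{proof}

By (i) and Lemma~\ref{zero}, any two roots with
$h_\alpha(\beta)\ne0=h_\beta(\alpha)$ form a skew pair $(\alpha,\beta)$.

\subsection{}\label{skew}
\begin{stat}{Proposition}
Let $(\alpha,\beta)$ be a skew pair, and let $\beta'\in\Ris$ be linked to
$\beta$, with $\gamma:=\beta+\beta'\in R$. Normalize
$h_\beta(\beta')=h_{\beta'}(\beta)=1$. Then, for a suitable sign of $\alpha$,
$$\bigl(h_\alpha(\beta),\,h_\alpha(\beta'),\,h_{\beta'}(\alpha)\bigr)
=(1,1,2)\ \text{ or }\ (-2,1,-1).$$
\end{stat}

\begin{proof}
Denote this triple by $(k,m,c)$. One has $h_\gamma=h_\beta+h_{\beta'}$, and
$\beta_1:=r_\alpha\beta=\beta-k\alpha$ is a twin of $\beta$.

{\em Step 1: the claim holds if $c\ne0$.} By Lemma~\ref{twin},
$h_{\beta'}(\beta_1)=1-kc=\pm1$, so $kc=2$. By Lemma~\ref{two} we can choose
the sign of $\alpha$ so that $m\in\{1,2\}$. If $m=2$, then
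$\nu:=\beta'-\alpha\in\Ran$ satisfies $h_\nu(\beta)=k-2/c=0$ and
$h_\beta(\nu)=1$, contrary to Lemma~\ref{zero}. So $m=1$.

The isotropic root $\beta'':=-r_\alpha\beta'=\alpha-\beta'$ has the coroot
$h_{\beta''}=h_{\beta'}-ch_\alpha$, and
$$h_{\beta''}(\beta)=-1,\qquad h_{\beta''}(\gamma)=-1-c,\qquad
h_\gamma(\beta'')=c-1 .$$
If $c\ne-1$, then Lemma~\ref{two}(i) gives $c\in\{2,3\}$. If $c=3$, then by
Lemma~\ref{two}(ii) $\nu:=\beta''-\gamma\in\Ran$ and
$h_\nu=h_\gamma+h_{\beta''}/2$. Then $h_\nu(\beta)=1/2$ and $h_\beta(\nu)=-2$,
contrary to Lemma~\ref{two}(i). So $c\in\{2,-1\}$, as required. In particular,
$m/k\in\{1,-1/2\}$.

{\em Step 2: $c\ne0$.} Suppose that $c=0$. Then $h_\gamma(\alpha)=0$, so
$h_\alpha(\gamma)=0$ and $m=-k$. Hence
$\beta_1':=r_\alpha\beta'=\beta'+k\alpha$ is a twin of $\beta'$.

By Proposition~\ref{link}(ii) some $\mu\in\Ris$ is linked to $\alpha$.
Normalize $h_\mu(k\alpha)=2$. The values of $h_\mu$ at $\beta$ and $\beta_1$
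are distinct. So $\mu$ is linked to one of these twins, and the values are
opposite by Lemma~\ref{twin}. The same holds for $\beta'$ and $\beta'_1$.
Thus
$$h_\mu(\beta)=h_\mu(\beta_1')=1,\qquad h_\mu(\beta_1)=h_\mu(\beta')=-1 .$$

Take $b\in\{\beta,\beta_1\}$ and a sign $s$ with $\nu:=b+s\mu\in R$. By
\eqref{sum}, $h_\nu=y h_\beta\pm h_\mu$, where $y:=s/h_\beta(\mu)\ne0$. The
values of $h_\nu$ at the twins $\beta',\beta_1'$ are $y+1$ and $y-1$ in some
order, and these are neither equal nor opposite. By Lemma~\ref{twin}, $\nu$ is
not linked to $\beta'$. Proposition~\ref{link}(i) then gives
$$0=h_{\beta'}(\nu)=1+sh_{\beta'}(\mu).$$
So $s$ is the same for $b=\beta$ and for $b=\beta_1$.

Since $h_\mu(\alpha)\ne0$, Step 1 applies to the skew pair $(\alpha,b)$, with
$s\mu$ in the role of $\beta'$. It gives
$h_\alpha(s\mu)/h_\alpha(b)\in\{1,-1/2\}$ for both choices of $b$. This is
impossible, because $h_\alpha(\beta_1)=-h_\alpha(\beta)$.
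\end{proof}

\section{The quotient $\ol R$}\label{squot}

\subsection{}\label{bound}
With Section~\ref{spairs} at hand, we can bound the Cartan numbers in the way
it is done in~\cite{GS}, \S\,2.2.

\begin{stat}{Proposition}
For $\gamma\in\Ran$ one has $h_\gamma(\Ris)\subset\{0,\pm1,\pm2\}$ and
$h_\gamma(R)\subset\{j/2:\ j\in\Z,\ |j|\le8\}$. The set $\ol R$ is locally
finite.
\end{stat}

\begin{proof}
If $\beta\in\Ris$ and $h_\gamma(\beta)\ne0$, then $\gamma,\beta$ are linked or
form a skew pair. So the first inclusion follows from Lemma~\ref{two} and
Proposition~\ref{skew}; a root $\beta'$ as in the latter exists by
Proposition~\ref{link}(ii). Each $\alpha\in\Ran$ is linked to some
$\beta\in\Ris$, and $\alpha=(\beta-r_\alpha\beta)/h_\alpha(\beta)$. This gives
the second inclusion. Finally, the points of a finite-dimensional subspace of
$V/K$ are separated by finitely many of the $h_\gamma$, and each $h_\gamma$
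takes finitely many values on $\ol R$.
\end{proof}

\subsection{}\label{pos}
\begin{stat}{Lemma}
The $\Q$-span $E$ of $\ol{\Ran}$ has a positive definite $\Q$-valued symmetric
bilinear form $\langle-,-\rangle$ such that
$h_\gamma(v)=2\langle\ol\gamma,v\rangle/\langle\ol\gamma,\ol\gamma\rangle$ for
all $\gamma\in\Ran$ and $v\in E$.
\end{stat}

\begin{proof}
We use the standard averaging argument, cf.~\cite{LN1}, \S\,4. Let
$X\subset\Ran$ be finite. By Proposition~\ref{bound}, the group $W(X)$
preserves $\Q X$, and the restrictions to $\Q X$ of the $h_\gamma$,
$\gamma\in W(X)X$, form a finite set $\Phi$ of $\Q$-valued functions. The form
$B_X(u,v):=\sum_{f\in\Phi}f(u)f(v)$ is $W(X)$-invariant and positive
semidefinite. For $\gamma\in X$ one has $B_X(\gamma,\gamma)>0$, and the
invariance under $r_\gamma$ gives
$h_\gamma(v)=2B_X(\gamma,v)/B_X(\gamma,\gamma)$.

Consequently, for linked $\gamma,\gamma'\in\Ran$ the ratios
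$h_{\gamma'}(\gamma)/h_\gamma(\gamma')$ are positive rationals, and their
product along a closed path in $\Ran$ is $1$. So there are
$\ell_\gamma\in\Q_{>0}$ for which the matrix
$(\ell_\gamma h_\gamma(\gamma'))_{\gamma,\gamma'\in\Ran}$ is symmetric. Its
restriction to a finite set $X$ is block diagonal, with one block for each
connected component of $X$. Each block is a positive multiple of a Gram matrix
of $B_X$. Thus $\langle\gamma,v\rangle:=\ell_\gamma h_\gamma(v)$ defines a
positive semidefinite symmetric form on $\Q\Ran$. Its kernel is
$K\cap\Q\Ran$.
\end{proof}

\subsubsection{}\label{cs}
\begin{stat}{Corollary}
For $\gamma,\gamma'\in\Ran$ the rational numbers $h_\gamma(\gamma')$ and
$h_{\gamma'}(\gamma)$ are both positive, both negative or both zero, and their
product is at most $4$. They are both equal to $2$ if and only if
$\ol\gamma=\ol{\gamma'}$, and in this case $h_\gamma=h_{\gamma'}$ on $V$.
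\end{stat}

\begin{proof}
Only the last assertion is not immediate from the lemma. Let
$\ol\gamma=\ol{\gamma'}$ and $f:=h_{\gamma'}-h_\gamma$. Then $f(\gamma)=0$, and
$r_\gamma r_{\gamma'}$ acts on $V/K$ by $v\mapsto v+f(v)\ol\gamma$. Hence for
$\mu\in R$ and $j\in\Z$ one has
$h_\gamma((r_\gamma r_{\gamma'})^j\mu)=h_\gamma(\mu)+2jf(\mu)$. Since
$h_\gamma(R)$ is finite, $f(\mu)=0$.
\end{proof}

\subsection{Separated pairs}\label{sep}
By \eqref{sum} and the connectedness of $\Ris$, the restrictions to $K$ of any
two isotropic coroots differ by a non-zero factor.

We say that $\gamma_1,\gamma_2\in\Ran$ form a {\em separated pair} if
$\ol{\gamma_1}=\ol{\gamma_2}$ and $h_\beta(\gamma_1)\ne h_\beta(\gamma_2)$ for
some, and hence for every, $\beta\in\Ris$.

\section{The case when $R$ has a separated pair}\label{sS}

\subsection{}\label{propS}
\begin{stat}{Proposition}
If $R$ has a separated pair, then $R\cong S(L,d)$ for some $L,d$.
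\end{stat}

\subsection{Proof of Proposition~\ref{propS}}
Fix a separated pair $\gamma_1,\gamma_2$. Put
$\delta:=\gamma_2-\gamma_1\in K$ and $h:=h_{\gamma_1}=h_{\gamma_2}$. Normalize
all isotropic coroots by $h_\beta(\delta)=1$.

\subsubsection{}\label{S1}
We claim that $h_\gamma(\beta)=\pm1$ whenever $\gamma\in\Ran$ is linked to
$\beta\in\Ris$. Otherwise we may assume that $h_\gamma(\beta)=2$. Take
$\gamma'$ as in Lemma~\ref{two}(ii). Since $r_{\gamma'}\beta=-r_\gamma\beta$,
the functions $h_\beta\circ r_\gamma$ and $h_\beta\circ r_{\gamma'}$ are
proportional. Both take the value $1$ at $\delta$, so they are equal. But their
values at $\gamma$ are $-h_\beta(\gamma)$ and $h_\beta(\gamma)\neq0$, a
contradiction.

Each isotropic root is linked to at least one member of any separated pair.
Hence the common coroot of any separated pair takes only the values $\pm1$ on
$\Ris$. In particular,
$$\Ris=J\sqcup(-J),\quad\text{where }J:=\{\beta\in\Ris:\ h(\beta)=1\}.$$
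The graph $J$ is connected, since linkage does not depend on signs.

\subsubsection{}\label{S2}
Let $\beta,\beta'\in J$, and put $a:=h_\beta(\beta')$, $a':=h_{\beta'}(\beta)$.
By \eqref{transl}, for each $j\in\Z$ the vector $\beta+j\delta$ lies in $J$ and
has the coroot $h_\beta-jh$. It is linked to $\beta'$ for $j\ne a,-a'$. For
such $j$ there is a sign $s$ with $\beta+j\delta+s\beta'\in\Ran$. For any such
sign, evaluating \eqref{sum} at $\delta\in K$ gives
$$a-j=-s(a'+j).$$
The sign $s=-1$ can occur for at most one $j$. So $s=1$ occurs, and $a'=-a$.
But then $s=-1$ would force $j=a$, so it never occurs. We conclude that the
sum of two linked elements of $J$ is a root and their difference is not.

\subsubsection{}\label{S3}
Let $\beta,\beta'\in J$ be linked, and put $\nu:=\beta+\beta'$. We claim that
$h_\nu=h$. By \S\,\ref{S2}, for an integer $j\ne0,a$ the roots $\nu$ and
$\nu+j\delta$ form a separated pair. So $h_\nu(\Ris)\subset\{\pm1\}$. The root
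$\gamma_1=\beta-r_{\gamma_1}\beta$ is a difference of two isotropic roots,
whence $h_\nu(\gamma_1)\in\{0,\pm2\}$. Since $h_{\gamma_1}(\nu)=2$,
Corollary~\ref{cs} gives $h_\nu(\gamma_1)=2$ and $h_\nu=h$.

Now \eqref{sum} reads $h_\beta-h_{\beta'}=ah$. Fix $\eps\in J$ and put
$d:=h_\eps$. Since $J$ is connected, $h_\beta\in d+\F h$ for all $\beta\in J$.
As $h_\beta(\beta)=0$, we obtain
\begin{equation}\label{Scor}
h_\beta=d-d(\beta)h\qquad(\beta\in J).
\end{equation}

\subsubsection{}
Any $\gamma\in\Ran$ is linked to some $\beta\in J$, and by \S\,\ref{S1} we can
choose the sign of $\gamma$ so that $h_\gamma(\beta)=1$. Then $\gamma$ is the
sum of the linked isotropic roots $\beta$ and $-r_\gamma\beta$. The second one
lies in $J$ by \S\,\ref{S2}, so $h_\gamma=h$ by \S\,\ref{S3}. Hence
$R=\pm(\eps+L)\cup\pm(2\eps+M)$, where
$$L:=J-\eps,\qquad M:=\{\gamma-2\eps:\ \gamma\in\Ran,\ h_\gamma=h\}$$
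are subsets of $\Ker h$, and $0,\delta\in L$.

If $h_\gamma=h$ and $\beta\in J$, then $\gamma-\beta=-r_\gamma\beta\in J$. So
$M-L\subset L$. For any $\beta,\beta'\in J$ the roots $\beta+j\delta$ and
$\beta'-j\delta$ are linked as soon as $2j\ne h_\beta(\beta')$. So
$L+L\subset M$. Since $0\in L$, these inclusions show that $L=M$ and that $L$ is
a group. Together with \eqref{Scor} and $d(\delta)=1$, this gives
$R\cong S(L,d)$.\qed

\section{The case when $R$ has a skew pair and no separated pairs}\label{sQ}

\subsection{}\label{propQ}
\begin{stat}{Proposition}
If $R$ has a skew pair and no separated pairs, then $R\cong Q(I,L,\chi)$ for
some $I,L,\chi$.
\end{stat}

\subsection{Proof of Proposition~\ref{propQ}}

\subsubsection{}\label{Q1}
Take $\alpha,\beta,\beta',\gamma$ as in Proposition~\ref{skew}. For the triple
$(1,1,2)$ one has $h_\alpha(\gamma)=h_\gamma(\alpha)=2$ and
$h_\beta(\alpha)\ne h_\beta(\gamma)$, so $\alpha,\gamma$ would form a separated
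pair. Hence the triple is $(-2,1,-1)$.

The isotropic root $\beta'':=\alpha-\beta'$ has the coroot
$h_{\beta''}=h_{\beta'}+h_\alpha$, and
$$h_\beta(\beta'')=h_{\beta''}(\beta)=-1,\qquad h_\gamma(\beta'')=-2.$$
Choose $s$ with $\nu:=\beta+s\beta''\in R$. By \eqref{sum},
$h_\nu=-sh_\beta-h_{\beta''}$. For $s=-1$ we get $h_\nu(\beta')=0$ and
$h_{\beta'}(\nu)=2$, contrary to Lemma~\ref{zero}. So
$\nu=\alpha+\beta-\beta'$ and $h_\nu=-h_\alpha-h_\gamma$.

The coroot of each of the three roots $\alpha,\gamma,\nu$ takes the value $-1$
at the other two. By Lemma~\ref{pos}, the vectors $\ol\alpha,\ol\gamma,\ol\nu$
have the same length and their sum is zero. Since
$\alpha+\gamma+\nu=2(\alpha+\beta)$, we obtain $\ol\beta=-\ol\alpha$ and
$\ol{\beta'}=-\ol\nu$. Thus $\ol\beta$, $\ol{\beta'}$ and
$\ol{\beta+\beta'}$ are elements of $\ol{\Ran}$ of the same length.

Since $r_\gamma\beta=-\beta'$, the pair $(r_\gamma\alpha,\beta')$ is skew too.
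As $\Ris$ is connected, every isotropic root occurs in a skew pair. So the
above applies to any two linked isotropic roots whose sum is a root, and all
elements of $\ol{\Ris}$ have the same length. We normalize the form so that
$\langle\ol\beta,\ol\beta\rangle=2$ for $\beta\in\Ris$.

\subsubsection{}
Let $\gamma_0\in\Ran$ be linked to $\beta\in\Ris$. We claim that
$h_{\gamma_0}(\beta)=\pm1$. Otherwise we may assume that
$h_{\gamma_0}(\beta)=2$. By Lemma~\ref{two}, $\gamma_0':=\beta-\gamma_0\in\Ran$,
and $\beta':=\gamma_0-\gamma_0'$ is an isotropic root linked to $\beta$. One of
$\beta\pm\beta'$ is a root. Interchanging $\gamma_0$ and $\gamma'_0$ if
necessary, we may assume that $\gamma:=\beta+\beta'=2\gamma_0\in R$. Take
$\beta''$ as in \S\,\ref{Q1}. Since $\ol{\beta''}\in E$, Lemma~\ref{pos} gives
$h_{\gamma_0}(\beta'')=2h_\gamma(\beta'')=-4$, contrary to
Proposition~\ref{bound}.

It follows that each non-isotropic root is a sum of two linked isotropic
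roots. So all elements of $\ol R=\ol{\Ran}$ have square length $2$, and their
scalar products are integers by Proposition~\ref{bound}. We have also shown
that
\begin{equation}\label{dag}
\beta\in\Ris,\ \ \mu\in R,\ \ h_\beta(\mu)\ne0\quad\Longrightarrow\quad
\langle\ol\beta,\ol\mu\rangle=\pm1 .
\end{equation}

Thus $\ol R$ is a simply laced locally finite root system in $E$. It is
irreducible by \eqref{dag} and Proposition~\ref{link}(ii). By~\cite{LN1},
\S\,4.14 and \S\,8, every such system is one of $A_I$,
$D_I=\{\pm\eps_i\pm\eps_j\}_{i\ne j}$ with $|I|\ge4$, $E_6$, $E_7$, $E_8$; here
$I$ may be infinite.

\subsubsection{}
We lift $\ol R$ to $R$, as in~\cite{GS}, Sect.~3. The system $\ol R$ contains a
basis $\Pi$ of $E$ with $W(\Pi)\Pi=\ol R$. In the finite case take simple
roots. For $A_I$ take $\{\eps_0-\eps_i\}_{i\ne0}$, and for $D_I$ add
$\eps_0+\eps_1$, where $0,1$ are two elements of $I$.

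Lift $\Pi$ to a set $\Pi'\subset\Ran$ and put $R':=W(\Pi')\Pi'\subset\Ran$. All
finite principal submatrices of
$(h_\gamma(\gamma'))_{\gamma,\gamma'\in\Pi'}$ are invertible, so $\Pi'$ is
linearly independent over $\F$ modulo $K$. Hence $V=\F R'\oplus K$, and $R'$
maps bijectively onto $\ol R$. For $\mu\in R'$ set
$$L_0:=\{\lambda\in K:\ \mu+\lambda\in\Ran\},\qquad
L_1:=\{\lambda\in K:\ \mu+\lambda\in\Ris\}.$$
The group $W(R')$ is transitive on $R'$ and fixes $K$, so these sets do not
depend on $\mu$. They are non-empty and disjoint, and $L_i=-L_i$. Putting
$L:=L_0\sqcup L_1$, we have $R=R'+L$ and $K=\F L$.

\subsubsection{}
Let $\beta=\mu+\lambda$ with $\mu\in R'$, $\lambda\in L_1$. By \eqref{dag},
$h_\beta$ vanishes on $\mu+L$, hence on $\mu$ and on $K$. It also vanishes on
the elements of $R'$ orthogonal to $\mu$. In the types $A_1$, $D_I$, $E_6$,
$E_7$, $E_8$ these elements together with $\mu$ span $\F R'$. (For $E_6$,
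$E_7$, $E_8$ they form the systems $A_5$, $D_6$, $E_7$.) Since $h_\beta\ne0$,
we conclude that $R'=A_I$ with $|I|\ge3$.

For $\mu=\eps_i-\eps_j$ the same vanishing conditions give
$h_\beta\sim x_i+x_j$. The non-isotropic roots in $\mu+L$ have the coroot
$x_i-x_j$.

Finally, take $\lambda,\lambda'\in L$ and consider the roots
$\eps_i-\eps_j+\lambda$ and $\eps_j-\eps_l+\lambda'$, with $i,j,l$ distinct.
They are linked, and their difference is not a root. If $\lambda\in L_0$, their
sum is the reflection of the second root in the first. Hence
$L_0+L_0\subset L_0$ and $L_0+L_1\subset L_1$. If
$\lambda,\lambda'\in L_1$, their sum is a non-isotropic root, so
$L_1+L_1\subset L_0$. Thus $L$ is a group and $L_0$ is a subgroup of index two.
Therefore $R\cong Q(I,L,\chi)$ with $\Ker\chi=L_0$.\qed

\section{The case when $R$ has neither skew nor separated pairs}\label{ssym}
Throughout this section, apart from \S\,\ref{end}, $R$ has no skew pairs and
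no separated pairs. By \S\,\ref{link}, two roots $\alpha,\beta$ are then
linked as soon as $h_\alpha(\beta)\ne0$.

\subsection{}\label{propsym}
\begin{stat}{Proposition}
$R$ is symmetrizable, $h_\gamma(R)\subset\Z$ for all $\gamma\in\Ran$, and
$cl(R)$ is locally finite.
\end{stat}

\subsection{Proof of Proposition~\ref{propsym}}
For a closed path $\alpha_1,\dots,\alpha_n,\alpha_{n+1}=\alpha_1$ in the graph
$R$ put
$$\theta(\alpha_1,\dots,\alpha_n):=
\prod_{i=1}^n\frac{h_{\alpha_i}(\alpha_{i+1})}{h_{\alpha_{i+1}}(\alpha_i)} .$$
This number does not depend on the scaling of the coroots. We will show that
it always equals $1$. The equations in the first lemma are of the kind used
for three-vertex diagrams in~\cite{H}, \S\,2.1.

\subsubsection{}\label{tri}
\begin{stat}{Lemma}
If $\beta_1,\beta_2,\beta_3\in\Ris$ are pairwise linked, then
$\theta(\beta_1,\beta_2,\beta_3)=1$.
\end{stat}

\begin{proof}
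Indices are taken modulo $3$. For each of the three pairs choose a sign
$s_{ij}$ with $\beta_i+s_{ij}\beta_j\in R$. Replacing $\beta_i$ by $-\beta_i$
changes two of these signs, so we may assume that all three are equal to the
same $s$. Put
$$a_{ij}:=h_{\beta_i}(\beta_j),\quad y_i:=\frac{a_{i,i+2}}{a_{i,i+1}},\quad
\gamma_i:=\beta_{i+1}+s\beta_{i+2}\in\Ran,\quad n_i:=h_{\gamma_i}(\beta_i).$$
We have to prove that $y_1y_2y_3=1$. Using \eqref{sum} we find
\begin{gather*}
n_i=sy_{i+1}+y_{i+2}^{-1},\qquad h_{\beta_i}(\gamma_i)=a_{i,i+1}(1+sy_i),\\
h_{\gamma_i}(\gamma_{i+1})=s(1+n_i),\qquad
h_{\gamma_{i+1}}(\gamma_i)=n_{i+1}+s .
\end{gather*}

If some $n_i=0$, then $y_{i+1}y_{i+2}=-s$, and Lemma~\ref{zero} gives $y_i=-s$.
The claim follows. So assume that all $n_i\ne0$. Then $\gamma_i$ is linked to
$\beta_i$, whence $n_i\in\{\pm1,\pm2\}$ and $1+sy_i\ne0$.

Suppose that $s=-1$. By Corollary~\ref{cs}, $n_i>0$ if and only if
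$n_{i+1}<0$. This cannot hold for all three values of $i$.

Hence $s=1$. By Corollary~\ref{cs} the numbers $1+n_i$ are all positive, all
negative or all zero, and their pairwise products are at most $4$. So
$n_1=n_2=n_3\in\{1,-2,-1\}$.

If $n_i=1$, then $\ol{\gamma_1}=\ol{\gamma_2}$ and
$h_{\beta_1}(\gamma_1-\gamma_2)=a_{12}\ne0$. This is a separated pair, which
is excluded.

If $n_i=-2$, then $(1+y_{i+1})^{-1}=(1+y_{i+2})^{-1}-1$ for all $i$. Summing
over $i$ gives $0=-3$, which is absurd.

If $n_i=-1$, then $y_2y_3=-1-y_3=y_1^{-1}$, as required.
\end{proof}

\subsubsection{}\label{cyc}
\begin{stat}{Lemma}
One has $\theta(\alpha_1,\dots,\alpha_n)=1$ for every closed path.
\end{stat}

\begin{proof}
This is trivial for $n\le2$. Let $n=3$. If all three roots are non-isotropic,
apply Lemma~\ref{pos}. Otherwise it suffices to prove the following statement.
Let $\mu,\nu$ be roots linked to $\beta\in\Ris$, and let $f\sim h_\mu$,
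$g\sim h_\nu$ satisfy $f(\beta)=h_\beta(\mu)$, $g(\beta)=h_\beta(\nu)$. Then
$f(\nu)-g(\mu)=0$.

If $\mu\in\Ran$, put $k:=h_\mu(\beta)$ and replace $(\mu,f)$ by
$(\beta-k\mu,\,h_\beta-kf)$. By \S\,\ref{rem} the hypotheses still hold, and
$f(\nu)-g(\mu)$ is multiplied by $-k\ne0$. So we may assume that $\mu$ is
isotropic, and likewise that $\nu$ is. If $\mu,\nu$ are not linked, then
$f(\nu)=g(\mu)=0$. If they are linked, Lemma~\ref{tri} applies.

For $n\ge4$ we use induction. If $\alpha_1$ is linked to $\alpha_3$, or
$\alpha_n$ to $\alpha_2$, then $\theta$ is the product of its values on two
shorter closed paths. Otherwise choose $f\sim h_{\alpha_1}$ and
$g\sim h_{\alpha_2}$ with $f(\alpha_2)=g(\alpha_1)$. By \S\,\ref{rem} there is
a root $\mu=\alpha_2+c\alpha_1$, $c\ne0$, with coroot proportional to $g+cf$.
One has
\begin{gather*}
(g+cf)(\alpha_3)=g(\alpha_3),\qquad h_{\alpha_3}(\mu)=h_{\alpha_3}(\alpha_2),\\
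(g+cf)(\alpha_n)=cf(\alpha_n),\qquad h_{\alpha_n}(\mu)=ch_{\alpha_n}(\alpha_1).
\end{gather*}
So $\mu,\alpha_3,\dots,\alpha_n$ is a shorter closed path with the same
$\theta$.
\end{proof}

\subsubsection{The form}
By Lemma~\ref{cyc} we can choose $f_\alpha\sim h_\alpha$ so that
$f_\alpha(\beta)=f_\beta(\alpha)$ for all $\alpha,\beta\in R$. If
$\sum c_\alpha\alpha=0$, then
$\sum c_\alpha f_\alpha(\beta)=f_\beta(\sum c_\alpha\alpha)=0$ for all
$\beta\in R$. Hence $(\alpha,v):=f_\alpha(v)$ extends to a symmetric bilinear
form on $V$, and $R$ is symmetrizable.

\subsubsection{Integrality}
Let $\gamma,\alpha\in\Ran$. By Proposition~\ref{bound} we only need to show
that $h_\gamma(\alpha)\in\Z$. Choose $\beta\in\Ris$ linked to $\alpha$, with
$h_\alpha(\beta)\in\{1,2\}$. If $h_\alpha(\beta)=1$, then
$\alpha=\beta-r_\alpha\beta$ is a difference of isotropic roots, and we are
done.

If $h_\alpha(\beta)=2$, then by Lemma~\ref{two} $\beta=\alpha+\alpha'$ with
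$\alpha'\in\Ran$ and $(\alpha,\alpha')=0$. So
$(\alpha',\alpha')=-(\alpha,\alpha)$. If $\gamma$ is linked to $\mu\in\Ran$,
then $(\gamma,\gamma)/(\mu,\mu)=h_\mu(\gamma)/h_\gamma(\mu)$ is a positive
rational by Corollary~\ref{cs}. Hence $\gamma$ is not linked to both $\alpha$
and $\alpha'$. Therefore $h_\gamma(\alpha)$ equals $0$ or $h_\gamma(\beta)$,
which is an integer.

\subsubsection{Local finiteness}
Since $\ol R$ is locally finite, it suffices to show that the map
$cl(R)\to\ol R$ has finite fibres. By \S\,\ref{sep},
$\Ker(-,-)=K\cap\Ker h_\beta$ for each $\beta\in\Ris$. So either
$K=\Ker(-,-)$ and there is nothing to prove, or $K=\Ker(-,-)\oplus\F z$, where
$(\beta,z)\ne0$ for all $\beta\in\Ris$.

In the second case $(\beta+tz,\beta+tz)$ is a non-zero polynomial in $t$ of
degree at most two. So each fibre has at most two isotropic elements. If
$\gamma,\gamma'\in\Ran$ and $\ol\gamma=\ol{\gamma'}$, then
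$\gamma-\gamma'\in K\cap\Ker h_\beta$, because there are no separated pairs.
So each fibre has at most one non-isotropic element.\qed

\subsection{Proof of Theorem~\ref{main}}\label{end}
Propositions~\ref{propS}, \ref{propQ} and~\ref{propsym} cover all
possibilities, and the cases (a)--(c) exclude one another by \S\,\ref{isom}.
This proves (ii). The numbers $h_\gamma(\alpha)$ with $\gamma\in\Ran$,
$\alpha\in R$ are integers: in case (a) by Proposition~\ref{propsym}, and in
cases (b), (c) by the formulae for the coroots. The rest of (i) is
Proposition~\ref{bound}.\qed

\end{document}
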